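# Nonlinear Semiclassical Rotating AdS Black Holes with Quantum Hair in Holography

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating AdS black holes with quantum hair have been obtained from the holographic semiclassical Einstein equations at first order in the amplitude of the hair. We solve the full nonlinear equations in three dimensions, for every value of the coupling at which that hair exists. In the non-extremal case, we prove that the two-parameter linear hair is the first term of a convergent series of exact stationary solutions with a regular event horizon, for any angular velocity. In the extremal case, we give the solution in closed form at arbitrary amplitude and show that backreaction does not remove the horizon singularity. We also find exact time-dependent rotating black holes. One branch is a nonlinear instability of the BTZ black hole. In its interior, for positive amplitude, the stress-energy tensor diverges along null geodesics as $\lambda^{-2}$ in the affine parameter $\lambda$, with a coefficient independent of the amplitude.

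## I. Introduction

Rotating black holes have two places where a small amount of matter can have a large effect. One is the Cauchy horizon, whose fate decides strong cosmic censorship. On a fixed background, the quantum stress-energy tensor diverges there in some spacetimes [1], while it can stay finite in the near-extremal BTZ black hole [2]. The other is an extremal horizon, where a decaying perturbation can produce infinite tidal forces [3]. To learn what quantum fields do to the geometry in either place, one has to solve the semiclassical Einstein equations.

For a conformal field with a gravity dual, these equations become a boundary condition for the bulk Einstein equations [4,5]. Ishibashi, Maeda and Okamura found that the static BTZ black hole then admits linearized quantum hair when a dimensionless coupling $\gamma$ exceeds one [5]. Related linear analyses appear in [6,7]. Hamaki and Maeda [8] constructed rotating hair in three and five dimensions, and found divergent stress-energy tensors at the Cauchy and extremal horizons.

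These black holes are first-order solutions, and Ref. [8] leaves their nonlinear extension open. The hair decays too slowly to be square integrable, so it is not evident that higher orders preserve the asymptotics. Moreover, the divergences occur where linearization is least reliable. Exact quantum black holes are known on branes at finite distance [9], but they solve different equations.

In this paper we remove the linear approximation in three dimensions.

In the non-extremal case, we prove that all sufficiently small linear hair of [8], of either parity, extends to an exact solution (Theorem 1). The condition $\gamma>1$ enters twice. It makes the terms quadratic in the hair square integrable, and it makes the linearized semiclassical operator invertible on square-integrable tensors. We use the gauge-fixing method of Graham and Lee [10] and the complex metrics of Chruściel, Delay and Klinger [11]. Those works prescribe the boundary metric. Here it is an unknown, coupled nonlocally to the bulk.

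In the extremal case, we show that the solution of [8], written in Kerr–Schild form, is exact (Theorem 2). The same construction gives time-dependent black holes whose interior can be followed at finite amplitude (Theorem 3). Both families are Siklos waves [12]. Such waves have been used to make Kaluza–Klein modes exact in braneworlds [13], and to deform extremal [14] and non-rotating [15] BTZ black holes in massive gravity.

Section II sets up the equations. Sections III and IV treat stationary and time-dependent solutions, and Section V summarizes. The appendices prove three lemmas.

## II. Preliminaries: Holographic setting

We use the setting of [5,8]. The boundary AdS length is $\ell=1$, and the bulk metric is measured in units of the bulk AdS length $L$:

$$
G=s^{-2}\tilde G,\qquad s:=\sin z,\quad 0<z<\pi,\qquad \mathrm{Ric}(G)=-3G. \tag{2.1}
$$

The metric $g$ at $z=0$ is dynamical, and the metric at $z=\pi$ is fixed to be a BTZ metric $g_0$:

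$$
\begin{aligned}
\tilde G&=dz^2+g+z^2g_2+z^3g_3+o(z^3) && (z\to0),\\
\tilde G&=dz^2+g_0+O((\pi-z)^3) && (z\to\pi).
\end{aligned}\tag{2.2}
$$

Let $\mathcal R$ be the scalar curvature of $g$. The bulk equations imply that $g_3$ is trace-free and conserved, and that

$$
g_2=-\mathrm{Ric}(g)+\tfrac14\mathcal R g-\tfrac12 g \tag{2.3}
$$

(see Appendix A). The stress-energy tensor is $\langle\mathcal T\rangle=3L^2g_3/(16\pi G_4)$ [5,16]. The semiclassical equations therefore read

$$
\mathcal E:=\mathrm{Ric}(g)-\tfrac12\mathcal R g-g-\tfrac{3\pi\gamma}{2}\,g_3=0,\qquad \gamma:=\frac{G_3L^2}{\pi G_4}. \tag{2.4}
$$

The coupling $\gamma$ is called $\gamma_3$ in [8]. By a *solution* we mean a metric satisfying (2.1), (2.2) and (2.4).

The background $\tilde G=\bar g:=dz^2+g_0$ is a solution with $g_3=0$. Let $D$ be the connection of $g_0$, and let $H$ be transverse and traceless (TT) with $(D^2+2)H=(p^2-1)H$. Then $\xi(z)H$ solves the linearized bulk equations if

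$$
\xi''-2\cot z\,\xi'+(p^2-1)\xi=0. \tag{2.5}
$$

The solution with $\xi(0)=1$ and $\xi(\pi)=0$ is

$$
\xi=\frac{\cos z\,\sin p(\pi-z)+p\sin z\,\cos p(\pi-z)}{\sin\pi p}.\tag{2.6}
$$

It is $O((\pi-z)^3)$ at $z=\pi$. Near $z=0$ it equals $1+\xi_2z^2+\xi_3z^3+\cdots$, where

$$
\xi_2=-\tfrac12(1-p^2),\qquad \xi_3=\tfrac13(1-p^2)\,p\cot\pi p .
$$

The linearization of (2.4) is thus

$$
\delta\mathcal E=\tfrac12(1-p^2)(1-\pi\gamma p\cot\pi p)\,H. \tag{2.7}
$$

It vanishes when $\tan\pi p=\pi\gamma p$ [5]. **We assume $\gamma>1$ throughout.** There is then one root $p_j$ in each interval $(j,j+\frac12)$, $j=0,1,\dots$.

## III. Stationary rotating AdS black holes

### A. The non-extremal solution

The BTZ metric with horizon radii $0\le r_-<r_+$ is

$$
g_0=d\rho^2-\sinh^2\!\rho\,d\hat t^{\,2}+\cosh^2\!\rho\,d\chi^2,\qquad
\hat t=r_+t-r_-\varphi,\quad \chi=r_+\varphi-r_-t, \tag{3.1}
$$

where $\varphi$ has period $2\pi$. Let $p=p_0$ and $u=\cosh^{-2}\rho$. The linear hair of [8] is

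$$
H=-T\sinh^2\!\rho\,d\hat t^{\,2}+U\,d\rho^2-(T+U)\cosh^2\!\rho\,d\chi^2-2S\cosh^2\!\rho\,d\hat t\,d\chi, \tag{3.2}
$$

with

$$
U=c_1\zeta,\qquad S=c_2\,\zeta\sinh^2\!\rho,\qquad T=\Big(\frac3u-2\Big)U-2(1-u)\frac{dU}{du},
$$

$$
\zeta=u^{\frac{3-p}2}\,{}_2F_1\Big(\frac{1-p}2,\frac{3-p}2;2;1-u\Big).
$$

It is smooth at the horizon $\rho=0$. With $c=(c_1,c_2)$, its components in the static orthonormal frame satisfy

$$
|D^jH|\le C_j|c|\,e^{-(1-p)\rho}. \tag{3.3}
$$

For $c\ne0$, the coefficient of $e^{-(1-p)\rho}$ in $H$ is nonzero.

**Theorem 1.** *Let $\gamma>1$ and $k\ge2$. There is $\delta>0$ such that, for all real $c$ with $|c|<\delta$ and all $0\le r_-<r_+$, there is a stationary, axisymmetric solution on $\rho\ge0$ with the following properties.*

1. *The metrics $\tilde G$ and $g$ are convergent power series in $c$, with first-order terms $\xi H$ and $H$.*
2. *In the static frame,*
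$$
g=g_0+H+O(|c|^2e^{-\rho}),\qquad 16\pi G_3\langle\mathcal T\rangle=(1-p^2)H+O(|c|^2e^{-\rho}).
$$
*In particular, $\langle\mathcal T\rangle\neq0$ for $c\neq0$.*
3. *The surface $\rho=0$ is a bifurcate Killing horizon. Up to and including this horizon, $G$ is smooth and $g$ is $C^k$. The surface gravity is $(r_+^2-r_-^2)/r_+$ and the angular velocity is $r_-/r_+$.*

*Proof.* Put $\tau=i\hat t$, and temporarily give both $\tau$ and $\chi$ the period $2\pi$. Then $(M,g_0)$ is a complete hyperbolic solid torus of bounded geometry, and $H$ is a smooth complex tensor on it. Until Step 4 we allow complex metrics and complex $c$.

**Step 1: Function spaces.** Let $\Delta$ be the Lichnerowicz Laplacian of $g_0$. Put $A=(C+\Delta)^{1/2}$, with $C$ chosen so that $A\ge1$. The Sobolev spaces on $M$ are $W^a=A^{-a}L^2(M)$. For tensors on $[0,\pi]\times M$, measured with $\bar g$, define

$$
W^{m,n}=\{f:\ \partial_z^jf\in L^2((0,\pi);W^{n+m-j}),\ 0\le j\le m\}.
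$$

Let $W_0^{m,n}$ be the subspace on which $\partial_z^jf$ vanishes at both ends for all $j<m$. Fix a large integer $n\ge6$.

We use three standard facts (see, e.g., [17] for the last two).

- For $m\ge1$, $W^{m,n}$ is a Banach algebra.
- If $f\in W^{m,n}$ vanishes at both ends, then $f/s\in W^{m-1,n}$ (Hardy's inequality).
- For $j<m$, the $j$-th Taylor coefficient $f_j$ at $z=0$ is a continuous map into $W^{n+m-j-1/2}$.

For $m=4$, the Taylor map has the continuous right inverse

$$
\mathrm{Ext}(f_0,f_1,f_2,f_3)=\sum_{j=0}^3z^j\,\vartheta(zA)f_j .
$$

Here $\vartheta$ is a smooth real cutoff, equal to $1$ near $0$ and to $0$ on $[1,\infty)$.

The hair lies in none of these spaces. By (3.3), however, multiplication by $H$ or its derivatives is bounded on all of them. Since the volume element grows as $e^{2\rho}$ and

$$
4(1-p)>2\quad\Longleftrightarrow\quad p<\tfrac12, \tag{3.4}
$$

a product of two such factors lies in all of them. Consequently, a curvature expression that vanishes on the background equals its term linear in $H$ plus a Sobolev remainder. The remainder depends holomorphically on the data.

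**Step 2: The bulk equations.** Take $g=g_0+H+h$, with $c$ and $h\in W^{n+7/2}$ small. Write $f^\circ$ for the trace-free part of $f$ with respect to $g$, and define $g_2$ by (2.3). The term linear in $H$ cancels in $g_2-\xi_2H$, so this tensor lies in $W^{n+3/2}$. Define a reference metric by

$$
\hat G=\bar g+\xi H+\mathrm{Ext}\big(h,\ 0,\ g_2-\xi_2H,\ \xi_3(H^\circ-H)\big).
$$

Let $\mathcal U\subset W^{4,n}$ consist of the symmetric tensors $Z$ such that, at both ends, $Z=\partial_zZ=\partial_z^2Z=0$ and $\partial_z^3Z$ is tangent to $M$ and $g_0$-trace-free. For $Z\in\mathcal U$, put

$$
\tilde G=\hat G+Z+\mathrm{Ext}(0,0,0,Z_3^\circ-Z_3). \tag{3.5}
$$

This metric satisfies (2.2), with

$$
g_3=(\xi_3H+Z_3)^\circ . \tag{3.6}
$$

We first solve the equation in DeTurck gauge,

$$
Q:=\mathrm{Ric}(G)+3G-\nabla_{(M}\omega_{N)}=0,\qquad
\omega_M:=G_{MN}G^{PQ}\big[\Gamma(G)-\Gamma(s^{-2}\hat G)\big]^N_{PQ}.
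$$

By Lemma 1, $Q(c,h,Z)$ is holomorphic with values in $W_0^{2,n}$. At the origin, $Q=0$ and $\partial_ZQ=\frac12\mathcal P$, where

$$
\mathcal PZ=(\nabla^*\nabla-2+2G_0\,\mathrm{tr})(s^{-2}Z),\qquad G_0:=s^{-2}\bar g . \tag{3.7}
$$

Lemma 2 shows that $\mathcal P:\mathcal U\to W_0^{2,n}$ is an isomorphism. The holomorphic implicit function theorem gives a locally unique solution $Z(c,h)$. Since $\xi H$ solves the linearized equations, $Z(c,0)=O(|c|^2)$.

The Bianchi identity applied to $Q=0$ gives

$$
\nabla^2\omega_N-3\omega_N+\omega^M\nabla_{(M}\omega_{N)}=0 .
$$

By Lemma 1, $\omega\in W_0^{3,n}$, so $\omega$ and its first two derivatives are square integrable with respect to $G_0$. Regard the equation as linear in $\omega$, with $\nabla_{(M}\omega_{N)}$ as a coefficient. Its operator is a small perturbation of the invertible operator $\nabla^2-3$ of $G_0$. Hence $\omega=0$, and $G$ is Einstein. It is smooth for $0<z<\pi$ by elliptic regularity.

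We have now obtained $g_3$ as a holomorphic function of $(c,h)$. It is trace-free, it is conserved by Lemma 1, and $g_3-\xi_3H\in W^{n+1/2}$.

**Step 3: The boundary equations.** Let $\Pi$ be the orthogonal projection onto square-integrable TT tensors. It commutes with $A$. Restrict $h$ to the form $h=h_T+\psi g_0$, with $h_T$ TT, and consider

$$
\Phi(c;\psi,h_T)=(\mathcal R+6,\ \Pi\mathcal E)\in W^{n+3/2}\oplus\Pi W^{n+1/2}.
$$

The terms linear in $H$ cancel, in the second component by (2.7). Thus $\Phi$ is holomorphic into this space, and $\Phi(c;0,0)=O(|c|^2)$.

At the origin, $\mathcal R$ does not vary with $h_T$, so the derivative of $\Phi$ in $(\psi,h_T)$ is triangular. Its first diagonal entry is $-2D^2+6$, an isomorphism $W^{n+7/2}\to W^{n+3/2}$.

For the second entry, Lemma 3(a) lets us define $\nu=(-D^2-3)^{1/2}\ge0$ on TT tensors. Suppose first that $h_T$ has bounded spectral support. The variation

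$$
\delta\hat G=\mathrm{Ext}\big(h_T,\,0,\,-\tfrac12(1+\nu^2)h_T,\,0\big)
$$

is TT, so $\delta Z$ is determined by $\mathcal P(\delta\hat G+\delta Z)=0$. Take (2.6) with $p=i\nu$. Then $\xi h_T-\delta\hat G$ belongs to $\mathcal U$ and solves this equation, so it equals $\delta Z$ by Lemma 2. By (2.7) and density, the second diagonal entry is

$$
\tfrac12(1+\nu^2)(1-\pi\gamma\,\nu\coth\pi\nu). \tag{3.8}
$$

Since $\pi\nu\coth\pi\nu\ge1$, this function is at most $(1-\gamma)/2<0$. For large $\nu$ it behaves as $-\pi\gamma\nu^3/2$. It is therefore an isomorphism $\Pi W^{n+7/2}\to\Pi W^{n+1/2}$.

The implicit function theorem gives a locally unique holomorphic solution $h(c)=O(|c|^2)$ of $\Phi=0$. For this solution,

$$
\mathrm{tr}_g\mathcal E=-\tfrac12(\mathcal R+6)=0,\qquad \mathrm{div}_g\mathcal E=0,\qquad \Pi\mathcal E=0.
$$

Lemma 3(b) then gives $\mathcal E=0$.

**Step 4: The Lorentzian solution.** For real $c$, the tensor $H$ is invariant under

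- translations of $\tau$ and $\chi$;
- the reflection $(\tau,\chi)\to(-\tau,-\chi)$;
- the reflection $\tau\to-\tau$ combined with complex conjugation.

Every construction above commutes with these operations. By local uniqueness, $\tilde G$ is invariant under them too. Its components thus depend only on $(z,\rho)$, and it has no terms mixing $(z,\rho)$ with $(\tau,\chi)$. The component $\tilde G_{\tau\chi}$ is imaginary and the others are real.

Substituting $\tau=i\hat t$ gives a real Lorentzian metric. It solves the same equations, because the substitution is linear in ignorable coordinates. We discard the auxiliary periods and impose the identification (3.1). The radii $r_\pm$ enter only here, so $\delta$ is independent of them.

Property 1 follows from holomorphy. An invariant tensor $f\in W^2$ satisfies $|f|\le C\|f\|_{W^2}\,e^{-\rho}$, by the Sobolev inequality in $\rho$. Applied to $h$ and $g_3-\xi_3H$, this gives property 2.

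For property 3, consider a smooth rotation-invariant tensor on the disc with polar coordinates $(\rho,\tau)$. It is built from $d\rho^2+\rho^2d\tau^2$, $\rho\,d\rho$ and $\rho^2d\tau$, with coefficients smooth in $\rho^2$. At finite differentiability, the coefficients are $C^k$ once $n$ is large enough. In Kruskal coordinates $x_\pm=\rho e^{\pm\hat t}$ we have $\rho^2=x_+x_-$, and the three tensors become

$$
dx_+dx_-,\qquad \tfrac12d(x_+x_-),\qquad \tfrac i2(x_-dx_+-x_+dx_-).
$$

So $x_+x_-=0$ is a regular bifurcate Killing horizon, on which $\partial_{\hat t}$ has unit surface gravity. The stated values follow from

$$
\partial_t+\frac{r_-}{r_+}\partial_\varphi=\frac{r_+^2-r_-^2}{r_+}\,\partial_{\hat t}.\qquad\Box
$$

By property 2, nonlinear corrections do not change the leading falloff, so $c_1$ and $c_2$ can be read off at infinity. The $\varphi$-circles are spacelike throughout the exterior when $|c|$ is small compared with $1-r_-/r_+$.

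### B. The extremal solution

The extremal case has a solution in closed form. We obtain it from the following family.

**Proposition.** *Let $p=p_j$, let $r_0$ be a constant, and let $f_\pm(w)$ be arbitrary functions. Put*

$$
\tilde G=dz^2+\frac{dy^2+dw\,dv+F\,dw^2}{y^2},\qquad F=r_0^2y^2+\xi(z)B,\qquad B=f_+y^{1+p}+f_-y^{1-p}. \tag{3.9}
$$

*This is an exact solution, with $g_0$ the metric at $B=0$, and*

$$
16\pi G_3\langle\mathcal T\rangle=(1-p^2)\,B\,y^{-2}dw^2 .
$$

*Proof.* In the coordinates $y\sin z$ and $y\cos z$, the metric $G$ has the Siklos form. Its Ricci tensor [12] is exactly linear in $F$:

$$
\mathrm{Ric}(G)+3G=-\frac1{2y^2}\big(y^2F_{yy}-yF_y+F_{zz}-2\cot z\,F_z\big)dw^2 .
$$

This vanishes by (2.5). The boundary metric satisfies, again exactly,

$$
\mathrm{Ric}(g)+2g=-\tfrac12\big(F_{yy}-F_y/y\big)\big|_{z=0}\,dw^2=\tfrac12(1-p^2)B\,y^{-2}dw^2 .
$$

Thus $\mathcal R=-6$. Since $g_3=\xi_3By^{-2}dw^2$, Eq. (2.4) reduces to $\tan\pi p=\pi\gamma p$. $\Box$

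The metric $g$ is conformal to a pp-wave. Along a null geodesic with tangent $V=d/d\lambda$, not parallel to $\partial_v$, it follows that

$$
\frac{dw}{d\lambda}=Ey^2,\qquad \frac{d^2y}{dw^2}=\frac12F_y\big|_{z=0},\qquad
16\pi G_3\langle\mathcal T_{VV}\rangle=(1-p^2)E^2y^2B, \tag{3.10}
$$

where $E\neq0$ is constant.

Now choose $p=p_0$, constants $f_\pm=b_\pm$, and

$$
w=\varphi-t,\qquad v=\varphi+t,\qquad y=(r^2-r_0^2)^{-1/2},\qquad r_0>0 .
$$

Then $g_0$ is the extremal BTZ metric, and

$$
g=g_0+\Big[b_+(r^2-r_0^2)^{\frac{1-p}2}+b_-(r^2-r_0^2)^{\frac{1+p}2}\Big](d\varphi-dt)^2. \tag{3.11}
$$

To first order in $b_\pm$, this is the extremal solution of [8].

**Theorem 2.** *The metric (3.11) is the boundary metric of an exact solution for all real $b_\pm$. Along every null geodesic that reaches $r=r_0$, at affine parameter $\lambda=0$,*

$$
16\pi G_3\langle\mathcal T_{VV}\rangle\simeq(1-p^2)E^2\sum_\pm b_\pm\,|2Er_0\lambda|^{-\frac{3\pm p}2}. \tag{3.12}
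$$

*Hence the horizon admits no $C^2$ extension unless $b_+=b_-=0$.*

*Proof.* Exactness follows from the Proposition. Null geodesics parallel to $\partial_v$ keep $y$ fixed and do not reach the horizon. For all others, (3.10) integrates to $(dy/dw)^2=F+\text{const}$. Since $p<1$, the right-hand side is asymptotic to $r_0^2y^2$ as $y\to\infty$. Hence $y^{-2}\simeq|2Er_0\lambda|$, which gives (3.12). By (2.4), $\mathrm{Ric}(V,V)$ is then unbounded at finite affine parameter. $\Box$

## IV. Time-dependent rotating AdS black holes

The Proposition also applies to the non-extremal background. Set $r_0=0$ and use the Poincaré coordinates

$$
w=e^{\chi+\hat t}\tanh\rho,\qquad v=e^{\chi-\hat t}\tanh\rho,\qquad y=\frac{e^\chi}{\cosh\rho}.
$$

The region $w>0$ contains the exterior, the future event horizon $v=0$ and the interior of the background. Define

$$
q=\frac{r_-}{r_+-r_-},\qquad \beta=(p-1)q .
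$$

Choosing $f_-=0$ and $f_+=\epsilon\,w^{(1-p)(1+q)-2}$ gives

$$
g=g_0+\epsilon\Big(\frac{w^{1+q}}{y}\Big)^{1-p}\frac{dw^2}{w^2},\qquad
\frac{w^{1+q}}y=e^{(r_++r_-)t}\cosh\rho\,\tanh^{1+q}\!\rho . \tag{4.1}
$$

This metric is independent of $\varphi$, so it respects the identification. It is smooth for $w>0$, and its hair has the fast falloff $e^{-(1+p)\rho}$.

For $p=p_0$, the hair vanishes as $t\to-\infty$ and grows as $e^{(1-p_0)(r_++r_-)t}$. Thus **every non-extremal BTZ black hole has an exact, nonlinear growing mode when $\gamma>1$.** For $p=p_j$ with $j\ge1$, the hair decays in time.

To study the interior, put $x=1/w$, $\tilde y=y/w$ and $\tilde v=v+y^2/w$. Then

$$
g=\frac{d\tilde y^2-dx\,d\tilde v+\epsilon\,x^{\beta-2}\tilde y^{1+p}dx^2}{\tilde y^2}. \tag{4.2}
$$

The Cauchy horizon of the background that is approached at late times lies at $x=0$.

**Theorem 3.** *Let $0<r_-<r_+$ and $\epsilon\ne0$.*

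1. *Suppose $p=p_j$ with $j\ge1$. There are null geodesics that reach $x=0$ with $\tilde y$ tending to a positive limit. Along them, $\langle\mathcal T_{VV}\rangle$ is asymptotic to a nonzero multiple of $|\lambda|^{\beta-2}$. If $\beta>k+2$ with $k\ge2$, the bulk and boundary metrics extend across $x=0$ as a $C^k$ solution.*
2. *Suppose $p=p_0$ and $\epsilon>0$. Every future-directed null geodesic not parallel to $\partial_v$ either escapes to $\tilde y=0$ or is incomplete. Incomplete ones exist, and with the endpoint at $\lambda=0$ they satisfy*
$$
\lim_{\lambda\to0}\ 8\pi G_3\,\lambda^2\langle\mathcal T_{VV}\rangle=(1-p)\frac{r_+r_-}{(r_++r_-)^2}. \tag{4.3}
$$

*Proof.* In the form (4.2), Eqs. (3.10) become, with $E>0$,

$$
\frac{dx}{d\lambda}=-E\tilde y^2,\qquad
\frac{d^2\tilde y}{dx^2}=\frac\epsilon2(1+p)x^{\beta-2}\tilde y^p,\qquad
16\pi G_3\langle\mathcal T_{VV}\rangle=\epsilon(1-p^2)E^2x^{\beta-2}\tilde y^{3+p}.
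$$

For part 1, we have $\beta>0$. Fix $\tilde y_0>0$ and consider

$$
\tilde y(x)=\tilde y_0-\frac\epsilon2(1+p)\int_0^{x_0}\min(x,x')\,x'^{\,\beta-2}\,\tilde y(x')^p\,dx' .
$$

The integral of the kernel is at most $x_0^\beta/\beta$. For small $x_0$, the right-hand side is therefore a contraction near the constant function $\tilde y_0$. Its fixed point is a geodesic with $\tilde y\to\tilde y_0$ and $x\simeq E\tilde y_0^2|\lambda|$, which gives the stated rate. If $\beta>k+2$, extend $x^{\beta-2}$ by zero to $x\le0$. This extension is $C^k$, and the Proposition applies to it.

For part 2, put $\eta=x^q\tilde y$ and $\sigma=-\ln x$. With dots denoting $d/d\sigma$,

$$
\ddot\eta+(2q+1)\dot\eta+q(q+1)\eta=\tfrac\epsilon2(1+p)\eta^p .
$$

This describes damped motion in the confining potential $\frac12q(q+1)\eta^2-\frac\epsilon2\eta^{1+p}$. A solution that stays positive tends either to $0$ or to the minimum $\eta_*$, where

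$$
\eta_*^{1-p}=\frac{\epsilon(1+p)}{2q(q+1)} .
$$

Suppose that it tends to $0$. Then eventually $\ddot\eta+(2q+1)\dot\eta\ge a\eta^p$ for some $a>0$. This forces $\dot\eta<0$ at late times, since otherwise $\eta$ would increase from then on. Hence $\ddot\eta\ge a\eta^p$, and integration gives $\dot\eta^2\ge2a\eta^{1+p}/(1+p)$. As $p<1$, $\eta$ reaches zero at finite $\sigma$, a contradiction.

Thus $\eta\to\eta_*$ unless the geodesic escapes, and the constant solution shows that this case occurs. The remaining affine length is

$$
|\lambda|\simeq \frac{x^{2q+1}}{(2q+1)E\eta_*^2}.
$$

Substitution gives

$$
8\pi G_3\lambda^2\langle\mathcal T_{VV}\rangle\to(1-p)\frac{q(q+1)}{(2q+1)^2},
$$

which is (4.3). $\Box$

Exponents of the form $\beta$ govern linear fields on the BTZ background [2]. Part 1 shows that they survive backreaction for the decaying modes.

For the growing mode, linear theory would give a divergence $\epsilon|\lambda|^{\beta-2}$ with $\beta<0$. The exact result (4.3) has a different power and does not depend on $\epsilon$. The geometry of the divergence also changes. The null condition shows that $x^{2q+1}\tilde v$ converges along with $\eta$, so these geodesics spiral towards a closed null orbit of $\partial_\varphi$. They are incomplete and imprisoned, as in Misner space.

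## V. Summary and discussions

We have shown that the three-dimensional rotating black holes with quantum hair of [8] exist in the full holographic semiclassical theory. For every $\gamma>1$ and every subextremal rotation, both parities of hair extend to exact solutions with a regular event horizon.

In the extremal case, the first-order solution in Kerr–Schild form needs no correction. The singularity at its horizon is therefore a property of the nonlinear theory, at any amplitude.

The time-dependent solutions show that the BTZ black hole is nonlinearly unstable for $\gamma>1$. They also show that backreaction can change the behavior predicted by linear theory at the Cauchy horizon, as in (4.3).

Three questions remain open. Theorem 1 is restricted to small amplitude. It covers the exterior and the event horizon, so the divergence at the Cauchy horizon of the *stationary* non-extremal solutions is still known only at first order. Finally, we have not treated five dimensions, where one would need to prove invertibility on the Myers–Perry AdS background.

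## Appendix A: Einstein equations near the boundary

**Lemma 1.** *For the metrics (3.5), the maps $(c,h,Z)\mapsto\omega\in W_0^{3,n}$ and $(c,h,Z)\mapsto Q\in W_0^{2,n}$ are holomorphic near the origin. If $G$ is Einstein, then $\mathrm{div}_gg_3=0$.*

*Proof.* We work near $z=0$. The other end is the same, with $g=g_0$. The conformal transformation law gives

$$
\mathsf E:=\mathrm{Ric}(G)+3G=\mathrm{Ric}(\tilde G)+\frac2s\tilde\nabla ds+\Big[\frac{\tilde\nabla^2s}{s}+\frac{3(1-|ds|^2_{\tilde G})}{s^2}\Big]\tilde G .
$$

The only singular factors are $\tilde\Gamma^z_{MN}/s$ and $(1-\tilde G^{zz})/s^2$. Since $\tilde G=dz^2+g+O(z^2)$, the numerators vanish to at least first and second order, respectively. The term linear in $H$ cancels by (2.5). Hardy's inequality, the algebra property and (3.4) then show that $\mathsf E$ is holomorphic into $W^{2,n}$.

The boundary values of $\mathsf E$ and $\partial_z\mathsf E$ depend only on $g$, $g_2$ and $g_3$. Expanding, we find

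$$
\begin{aligned}
\mathsf E_{ij}&=\big[\mathrm{Ric}(g)+g_2+(2+\mathrm{tr}_gg_2)g+\tfrac32z\,(\mathrm{tr}_gg_3)\,g\big]_{ij}+o(z),\\
\mathsf E_{zi}&=z\,(\mathrm{div}_gg_2-d\,\mathrm{tr}_gg_2)_i+o(z),\\
\mathsf E_{zz}&=-\tfrac32z\,\mathrm{tr}_gg_3+o(z).
\end{aligned}
$$

All displayed terms vanish, by (2.3), the contracted Bianchi identity and (3.6). Hence $\mathsf E\in W_0^{2,n}$.

The gauge one-form is

$$
\omega_M=\tilde G_{MN}\Big[\tilde G^{PQ}(\tilde\Gamma-\hat\Gamma)^N_{PQ}+\cot z\,\big(4\tilde G^{Nz}-\tilde G^{PQ}\hat G_{PQ}\,\hat G^{Nz}\big)\Big].
$$

The difference $\tilde G-\hat G$ lies in $W^{4,n}$ and equals $z^3Z_3^\circ+o(z^3)$. Thus $\omega\in W^{3,n}$, and its Taylor expansion can start no earlier than $z^2$. The $z^2$ coefficient involves only the normal components and the $g$-trace of $Z_3^\circ$, which vanish. Hence $\omega\in W_0^{3,n}$. Another use of Hardy's inequality gives $\nabla_{(M}\omega_{N)}\in W_0^{2,n}$.

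For the last assertion, the shape operator of a surface of constant $z$ is

$$
K=-\cos z\,\mathbb 1+z^2g^{-1}g_2+\tfrac32z^3g^{-1}g_3+o(z^3).
$$

This expansion can be differentiated along $M$, and the induced connection differs from that of $g$ by $O(z^2)$. For an Einstein metric, the Codazzi equation reads $\mathrm{div}\,K=d\,\mathrm{tr}K$. At order $z^3$ it gives $\mathrm{div}_gg_3=d\,\mathrm{tr}_gg_3=0$. $\Box$

## Appendix B: Lemmas

On a hyperbolic manifold of dimension $m$, integration by parts gives Koiso's identity [18] for compactly supported, trace-free symmetric tensors:

$$
\int|\nabla f|^2=\int\Big(\tfrac12|\nabla_af_{bc}-\nabla_bf_{ac}|^2+|\mathrm{div}f|^2+m|f|^2\Big). \tag{B1}
$$

**Lemma 2.** *The operator $\mathcal P:\mathcal U\to W_0^{2,n}$ is an isomorphism.*

*Proof.* Writing (3.7) in the warped metric $G_0$ gives

$$
\mathcal P=-\partial_z^2+2\cot z\,\partial_z+s^{-2}N+s^{-1}P_1+P_2 . \tag{B2}
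$$

Here $P_j$ is a differential operator on $M$ of order at most $j$, built from $D$ and $g_0$, with coefficients smooth in $z$. The algebraic operator $N$ is

$$
N(Z_{zz},\,Z_{zi},\,Z_{ij})=\big(6Z_{zz},\ 4Z_{zi},\ 2(g_0^{kl}Z_{kl})\,g_{0\,ij}\big).
$$

Hardy's inequality shows that $\mathcal P$ is bounded from $\mathcal U$ to $W^{2,n}$. Near $z=0$ we have $\mathcal PZ=zNZ_3+o(z)$, and $NZ_3=0$. The same holds at $z=\pi$, so the image lies in $W_0^{2,n}$. We invert $\mathcal P$ in three steps.

*(i) A weighted estimate.* Let $\mathcal L=\nabla^*\nabla-2+2G_0\,\mathrm{tr}$. On pure traces, $\mathcal L=\nabla^*\nabla+6$. Together with (B1) for $m=4$, this gives $\langle f,\mathcal Lf\rangle\ge2\|f\|^2$ in $L^2(G_0)$. Since $|d\ln s|_{G_0}=|\cos z|\le1$,

$$
\mathrm{Re}\,\langle f,s^{-1}\mathcal L(sf)\rangle=\langle f,\mathcal Lf\rangle-\|f\cos z\|^2\ge\tfrac12\langle f,\mathcal Lf\rangle\ge\tfrac14\|\nabla f\|^2 .
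$$

The Lax–Milgram theorem and uniform interior estimates now apply. They show that $s^{-1}\mathcal Ls$ is an isomorphism from the order-three to the order-one Sobolev space of $G_0$.

Put $f=s^{-3}Z$. The norms of these two spaces are equivalent, respectively, to

$$
\sum_{j\le3}\|s^{j-3}\bar\nabla^jZ\|_{L^2(\bar g)},\qquad
\sum_{j\le1}\|s^{j-1}\bar\nabla^j\mathcal PZ\|_{L^2(\bar g)} .
$$

By Hardy's inequality, $\mathcal P:W_0^{3,0}\to W_0^{1,0}$ is therefore an isomorphism. In particular, $\mathcal P$ is injective on $\mathcal U$.

*(ii) Tangential derivatives.* Since $g_0$ has constant curvature, $\Delta$ commutes with $D$ and with contractions. So $A$ commutes with $\mathcal P$, and $\mathcal P:W_0^{3,n+1}\to W_0^{1,n+1}$ is an isomorphism.

Given $J\in W_0^{2,n}\subset W_0^{1,n+1}$, we obtain $Z\in W_0^{3,n+1}$ with $\mathcal PZ=J$. It remains to show that $\partial_z^4Z\in L^2((0,\pi);W^n)$ and that $\partial_z^3Z$ has the required boundary values.

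*(iii) The last normal derivative.* Near $z=0$, each of $z\partial_zZ$, $Z$, $DZ/z$ and $D^2Z$ has the regularity and vanishing of an element of $W_0^{2,n}$. Hence (B2) becomes

$$
\big[(z\partial_z)^2-3z\partial_z-N\big]Z=J',\qquad (z\partial_z)^jJ'\in z^4L^2((0,1);W^n)\quad(j\le2).
$$

On the eigenspaces $N=0,\,4,\,6$, the indicial roots $(\alpha_-,\alpha_+)$ are

$$
(0,\,3),\qquad(-1,\,4),\qquad\Big(\tfrac{3-\sqrt{33}}2,\,\tfrac{3+\sqrt{33}}2\Big).
$$

By Hardy's inequality, $z\partial_z-\alpha$ has a bounded right inverse on $z^4L^2(0,1)$ whenever $\alpha\ne\frac72$. There is thus a particular solution $Z_{\rm p}$ with $(z\partial_z)^jZ_{\rm p}\in z^4L^2$ for $j\le4$. It has four square-integrable derivatives, and its Taylor coefficients vanish through order three.

On each eigenspace, the difference $Z-Z_{\rm p}$ equals $z^{\alpha_+}e_++z^{\alpha_-}e_-$ with $e_\pm\in W^n$. The condition $z^{-3}Z\in L^2$ excludes $e_-$. Each $z^{\alpha_+}$ has a square-integrable fourth derivative. A cubic term occurs only for $N=0$, that is, in the tangential trace-free part.

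The end $z=\pi$ is identical, so $Z\in\mathcal U$. The inverse is bounded by the open mapping theorem. $\Box$

**Lemma 3.** *(a) On square-integrable TT tensors on $M$, $-D^2\ge3$.*

*(b) Let $\mathcal E\in W^1$ be symmetric, with $\Pi\mathcal E=0$, $\mathrm{tr}_g\mathcal E=0$ and $\mathrm{div}_g\mathcal E=0$. If $\varepsilon=\|g-g_0\|_{C^1}$ is sufficiently small, then $\mathcal E=0$.*

*Proof.* Part (a) is (B1) with $m=3$.

For (b), let $\mathcal DY=D_{(i}Y_{j)}-\frac13(\mathrm{div}\,Y)g_{0\,ij}$. Integration by parts gives

$$
\|\mathcal DY\|^2=\tfrac12\|DY\|^2+\tfrac16\|\mathrm{div}\,Y\|^2+\|Y\|^2 .
$$

So $\mathcal D$ has closed range on $W^1$. The TT tensors are the orthogonal complement of this range and the pure traces. Since $\Pi\mathcal E=0$, we have an orthogonal decomposition

$$
\mathcal E=\mathcal DY+\phi\, g_0,\qquad \|Y\|_{W^1}\le C\|\mathcal E\| .
$$

The trace condition gives $\|\phi\|\le C\varepsilon\|\mathcal E\|$. Pairing the divergence condition with $\bar Y$ and integrating by parts gives $|\langle DY,\mathcal E\rangle|\le C\varepsilon\|\mathcal E\|^2$. Together these imply $\|\mathcal E\|^2\le C\varepsilon\|\mathcal E\|^2$, so $\mathcal E=0$ for small $\varepsilon$. $\Box$
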